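# Semi-continuity of complex singularity exponents from Hörmander's $L^2$ estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Demailly–Kollár semi-continuity theorem for complex singularity exponents, including its effective form. Hörmander's classical estimate for $\bar\partial$ is applied once, on a ball. It shows that a single small sublevel set of a plurisubharmonic function $\psi$ controls the whole tail of the integral of $e^{-\psi}$. No extension theorem, twisted estimate or induction on dimension is needed. The openness theorem follows from the same computation.

**Résumé.** Nous donnons une preuve courte du théorème de semi-continuité de Demailly et Kollár, y compris sous sa forme effective. Elle repose sur une seule application de l'estimation classique de Hörmander et redonne aussi le théorème d'ouverture.

**Contents**

- §0. Introduction
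- §1. Sublevel sets and the tail estimate
- §2. Semi-continuity of psh and holomorphic singularity exponents
- §3. Semi-continuity for closed positive currents

**Key words:** complex singularity exponent, plurisubharmonic function, closed positive current, $L^2$ estimate, openness theorem.

## §0. Introduction

The aim of this note is to derive the main theorem of Demailly and Kollár [DK01] directly from Hörmander's estimate for the $\bar\partial$ equation. We begin with the invariant concerned.

**0.1. Definition.** *Let $K$ be a compact subset of a complex manifold $X$. The complex singularity exponent $c_K(\varphi)$ of a plurisubharmonic (psh) function $\varphi$ is the supremum of the numbers $c\ge0$ for which $e^{-2c\varphi}$ is integrable near $K$. It is $0$ if $\varphi\equiv-\infty$ near a point of $K$.*

By compactness, $c_K(\varphi)=\inf_{x\in K}c_x(\varphi)$, and adding a smooth function to $\varphi$ does not change the exponent. For a closed positive $(1,1)$-current $T$, one can therefore set $c_K(T)=\inf_{x\in K}c_x(\varphi)$, where $T=dd^c\varphi$ near $x$. For a holomorphic function $f$, one writes $c_K(f)=c_K(\log|f|)$.

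We consider three spaces:

- $\mathcal P(X)$, the locally integrable psh functions, with the $L^1_{\rm loc}$ topology;
- $\mathcal Z^{1,1}_+(X)$, the closed positive $(1,1)$-currents, with the weak topology;
- $\mathcal O(X)$, the holomorphic functions, with the topology of locally uniform convergence.

**0.2. Main Theorem** ([DK01, Theorem 0.2]). *Fix a compact set $K\subset X$.*

1. *The function $c_K$ is lower semi-continuous on $\mathcal P(X)$ and on $\mathcal Z^{1,1}_+(X)$.*
2. *Given $\varphi\in\mathcal P(X)$ and $0\le c<c_K(\varphi)$, there is a neighborhood $U$ of $K$ such that $e^{-2c\psi}\to e^{-2c\varphi}$ in $L^1(U)$ as $\psi\to\varphi$ in $\mathcal P(X)$.*
3. *The function $c_K$ is lower semi-continuous on $\mathcal O(X)$. Given $f\in\mathcal O(X)$ and $0\le c<c_K(f)$, there is a neighborhood $U$ of $K$ such that $|g|^{-2c}\to|f|^{-2c}$ in $L^1(U)$ as $g\to f$ in $\mathcal O(X)$.*

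The case of holomorphic families goes back to Varchenko [Var83]; see also Phong–Sturm [PS00]. The proof in [DK01] passes from psh functions to holomorphic functions and then to polynomials, and uses the Ohsawa–Takegoshi extension theorem [OT87] at each stage. After the solution of the openness conjectures by Berndtsson [Ber13] and Guan–Zhou [GZ15a], Hiep [Hie14] found a much shorter proof, by induction on dimension and extension from a well chosen hyperplane. Chen [Che26b] has recently derived the extension theorem very briefly from Hörmander's estimate, by iterating Bergman projections. Together, [Hie14] and [Che26b] form the shortest earlier proof known to us. The theorem is extended to klt pairs in [DZ26]. It is also treated in the lecture notes [Che26a, 3.1.20], which our comparison does not cover.

The argument below needs neither the extension theorem nor the induction. It rests on the following fact. If $\psi\le0$ is psh near the closed unit ball, and if the number
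$$m=t\,e^t\,{\rm Vol}\{\psi<-t\}$$
is small for **one** value $t\ge1$, then the integral of $e^{-\psi}$ over $\{\psi<-t-1\}$ in the ball of radius $1/2$ is at most $440\,m$. The hypothesis involves only one level of $\psi$, so it survives small perturbations. The conclusion is exactly the uniform integrability required by Theorem 0.2.

Several ingredients are borrowed. The closest earlier work is that of Guan and Zhou [GZ15b, §§2–3]. They cut off along a sublevel set of $\psi$, correct the cut-off to a holomorphic function, and compare sublevel sets under convergence in measure. This gives them the qualitative semi-continuity, by means of a twisted Bochner–Kodaira estimate. Nguyen and Wang [NW21] prove strong openness with such a cut-off and the Donnelly–Fefferman estimate. Chen [Che15] uses the latter estimate to bound the integrals of $e^{-\psi}$ uniformly, under an additional domination hypothesis. As in [Che15] and [Hie14], we conclude by dividing by a holomorphic function close to $1$. Gaining curvature by adding to the weight a small multiple of another psh function is a device found in Skoda's division theorem [Sko72], and Takakura [Tak26] deduces effective openness from a sharp division theorem. Weights built from $\max(\psi+t,0)$ occur in [Ber13].

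Our contribution is to add to $\psi$ the **bounded** term $\frac1t\max(\psi+t,0)$, suitably smoothed. The ordinary Hörmander estimate then applies, with a weight equivalent to $e^{-\psi}$, at the cost of a factor $t$. This factor is harmless because $\int^\infty dt/t$ diverges. We are not aware of an earlier proof along these lines.

The tail estimate is proved in §1, and §2 deduces the theorem for functions. The passage to currents, which is routine potential theory, is written out in §3.

## §1. Sublevel sets and the tail estimate

Let $B_r$ be the ball of center $0$ and radius $r$ in $\mathbb C^n$, and let $\mu$ be Lebesgue measure. Apart from the elementary properties of psh functions and positive currents, we use only the following result.

**1.1. Theorem** (Hörmander [Hör65]; for this form see [Dem82, Théorème 4.1] or [Dem12, VIII.6.1]). *Let $\Phi$ be a smooth strictly psh function on $B_1$, and let $g$ and $H\ge0$ be smooth real functions on $B_1$ such that*
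$$i\partial g\wedge\bar\partial g\le H\,i\partial\bar\partial\Phi,\qquad \int_{B_1}He^{-\Phi}d\mu<+\infty.$$
*Then there is a holomorphic function $F$ on $B_1$ with*
$$\int_{B_1}|F-g|^2e^{-\Phi}d\mu\le\int_{B_1}He^{-\Phi}d\mu .$$

This is the usual existence theorem for $\bar\partial u=\bar\partial g$, with $F=g-u$. The first hypothesis says that the squared norm of $\bar\partial g$ with respect to the matrix $(\partial^2\Phi/\partial z_j\partial\bar z_k)$ is at most $H$.

We put
$$V_\psi(t)=\mu\big(B_1\cap\{\psi<-t\}\big),\qquad \eta=\frac{\mu(B_{1/2})}{1000}.$$

**1.2. Proposition (tail estimate).** *Let $\psi\le0$ be psh on a neighborhood of $\overline B_1$, and let $t\ge1$. If $m:=te^tV_\psi(t)\le\eta$, then*
$$\int_{B_{1/2}\cap\{\psi<-t-1\}}e^{-\psi}d\mu\le440\,m. \tag{1.2.1}$$

*Proof.* Suppose first that $\psi$ is smooth. Fix a smooth function $\chi$ on $\mathbb R$ with
$$\chi=0\ \text{ on }(-\infty,-1],\qquad \chi'=1\ \text{ on }[0,+\infty),\qquad 0\le\chi''\le2,$$
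and set
$$g=\chi'(\psi+t),\qquad \Phi=\psi+\frac1t\,\chi(\psi+t)+|z|^2,\qquad H=t\,\chi''(\psi+t).$$
Then $0\le g\le1$, with $g=0$ on $\{\psi\le-t-1\}$ and $g=1$ on $\{\psi\ge-t\}$. Since $0\le\chi(\psi+t)\le t+1\le2t$, we have
$$\psi\le\Phi\le\psi+3\quad\text{on }B_1.$$
The function $\Phi$ is strictly psh, and $i\partial\bar\partial\Phi\ge\frac1t\chi''(\psi+t)\,i\partial\psi\wedge\bar\partial\psi$. Therefore
$$i\partial g\wedge\bar\partial g=\chi''(\psi+t)^2\,i\partial\psi\wedge\bar\partial\psi\le H\,i\partial\bar\partial\Phi .$$
Moreover $H\le2t$, and $H$ vanishes outside $\{-t-1<\psi<-t\}$. On that set, $e^{-\Phi}\le e^{t+1}$. Theorem 1.1 thus provides $F\in\mathcal O(B_1)$ such that
$$\int_{B_1}|F-g|^2e^{-\psi}d\mu\le e^3\int_{B_1}He^{-\Phi}d\mu\le2e^4\,te^tV_\psi(t)\le110\,m. \tag{1.2.2}$$

We use (1.2.2) twice. First, $e^{-\psi}\ge1$ and $g=1$ outside $\{\psi<-t\}$, so
$$\int_{B_1}|F-1|^2d\mu\le2\cdot110\,m+2V_\psi(t)\le222\,m.$$
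The mean value inequality on balls of radius $1/2$ gives $|F-1|^2\le222\,m/\mu(B_{1/2})<1/4$ on $B_{1/2}$. Hence $|F|\ge1/2$ there. Second, $g=0$ on $\{\psi<-t-1\}$, so $1\le4|F-g|^2$ on the domain of integration in (1.2.1). The estimate now follows from (1.2.2).

In general, the hypothesis excludes $\psi\equiv-\infty$. Convolution gives smooth psh functions $\psi_k\le0$ near $\overline B_1$ that decrease to $\psi$. As $V_{\psi_k}(t)\le V_\psi(t)$, we have
$$\int_{B_{1/2}\cap\{\psi_k<-t-1\}}e^{-\psi_k}d\mu\le440\,m$$
for all $k$. Monotone convergence gives (1.2.1). ∎

**1.3. Remark.** If $e^{-\psi}$ is not integrable near $0$, the proposition shows that $V_\psi(t)>\eta\,e^{-t}/t$ for all $t\ge1$. Guan and Zhou [GZ15b] obtain a lower bound without the factor $1/t$. Their estimate is thus sharper, but the difference plays no role in Theorem 0.2.

## §2. Semi-continuity of psh and holomorphic singularity exponents

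Convergence in measure on $B_1$ is described by the distance
$$d(\psi,\varphi)=\int_{B_1}\min(1,|\psi-\varphi|)\,d\mu .$$

**2.1. Proposition.** *Let $\varphi\le0$ be psh near $\overline B_1$, with $\int_{B_1}e^{-\varphi}d\mu<+\infty$. As $\psi$ ranges over the nonpositive psh functions near $\overline B_1$,*
$$\int_{B_{1/2}}|e^{-\psi}-e^{-\varphi}|\,d\mu\longrightarrow0\quad\text{when }d(\psi,\varphi)\to0 .$$

*Proof.* Write $d=d(\psi,\varphi)$. For $t\ge1$, put
$$M=te^t\big(V_\varphi(t-1)+d\big).$$
At a point where $\psi<-t$, either $\varphi<-t+1$ or $|\psi-\varphi|>1$. Hence $te^tV_\psi(t)\le M$, and clearly also $te^tV_\varphi(t)\le M$. If $M\le\eta$, Proposition 1.2 applies to both functions.

The truncation $s\mapsto\min(e^{-s},e^{t+1})$ is bounded by $e^{t+1}$ and has Lipschitz constant $e^{t+1}$. So, almost everywhere,
$$|e^{-\psi}-e^{-\varphi}|\le e^{t+1}\min(1,|\psi-\varphi|)+e^{-\psi}\mathbf 1_{\{\psi<-t-1\}}+e^{-\varphi}\mathbf 1_{\{\varphi<-t-1\}}.$$
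Integrating, we find that whenever $M\le\eta$,
$$\int_{B_{1/2}}|e^{-\psi}-e^{-\varphi}|\,d\mu\le e^{t+1}d+880\,M\le883\,M. \tag{2.1.1}$$

It remains to make $M$ small. By Fubini's theorem,
$$\int_1^{+\infty}te^tV_\varphi(t-1)\,\frac{dt}t=e\int_{B_1}(e^{-\varphi}-1)\,d\mu<+\infty.$$
Since $\int_1^{+\infty}dt/t=+\infty$, it follows that $\inf_{t\ge1}te^tV_\varphi(t-1)=0$. Given $0<\varepsilon\le\eta$, fix $t\ge1$ with $te^tV_\varphi(t-1)\le\varepsilon/2$. Then $M\le\varepsilon$ as soon as $d\le\varepsilon/(2te^t)$, and (2.1.1) concludes the proof. ∎

**2.2.** *Proof of Theorem 0.2 for functions.* The case $c=0$ is trivial, so let $0<c<c_K(\varphi)$. Then $e^{-2c\varphi}$ is integrable near $K$. Each point of $K$ is the center of a coordinate chart that contains $\overline B_3$ and on which $e^{-2c\varphi}$ is integrable. Finitely many of the corresponding balls $B_{1/2}$ cover $K$. Let $U$ be their union. It suffices to prove $L^1$ convergence on each of these balls.

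For (2), assume $\|\psi-\varphi\|_{L^1(B_3)}\le1$. By the mean value inequality, $\psi$ and $\varphi$ are bounded above on $B_2$ by
$$A=\big(\|\varphi\|_{L^1(B_3)}+1\big)/\mu(B_1).$$
The functions $2c(\psi-A)$ and $2c(\varphi-A)$ are then nonpositive, and their distance $d$ is at most $2c\|\psi-\varphi\|_{L^1(B_1)}$. Proposition 2.1 gives $e^{-2c\psi}\to e^{-2c\varphi}$ in $L^1(B_{1/2})$.

For (3), take $\varphi=\log|f|$ and $\psi=\log|g|$, with $g\to f$ uniformly on $B_2$. These functions again have a common upper bound $A$ on $B_2$. Moreover $\psi\to\varphi$ pointwise outside the zero set of $f$, which is negligible since $|f|^{-2c}$ is integrable. By bounded convergence, the distance $d$ between $2c(\psi-A)$ and $2c(\varphi-A)$ tends to $0$, and Proposition 2.1 applies as before.

In both cases, $e^{-2c\psi}\in L^1(U)$ for $\psi$ close enough to $\varphi$, so that $c_K(\psi)\ge c$. As $c<c_K(\varphi)$ was arbitrary, $c_K$ is lower semi-continuous on $\mathcal P(X)$ and on $\mathcal O(X)$. (At a point where $c_K=0$ there is nothing to prove.) ∎

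**2.3. Remark.** The proof of (2) used only the integrability of $e^{-2c\varphi}$ near $K$, and not the strict inequality $c<c_K(\varphi)$. It therefore also proves Conjecture 5.4 of [DK01], in the form established in [Hie14]. Taking $\psi=p\varphi$ with $p\downarrow1$, we recover Berndtsson's openness theorem [Ber13]: if $e^{-2c\varphi}$ is integrable near $K$, then so is $e^{-2cp\varphi}$ for some $p>1$.

**2.4. Remark.** The proof also gives a rate of convergence. In Proposition 2.1, suppose that $e^{-p\varphi}\in L^1(B_1)$ for some $p>1$. Then $V_\varphi(t-1)=O(e^{-pt})$, and the choice $t=\frac1p\log\frac1d$ in (2.1.1) yields
$$\|e^{-\psi}-e^{-\varphi}\|_{L^1(B_{1/2})}=O\Big(d^{\,1-1/p}\log\frac1d\Big)\quad\text{as }d\to0 .$$

## §3. Semi-continuity for closed positive currents

To treat currents, we choose local potentials that depend continuously on the current, allowing a smooth error. The construction is standard.

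**3.1. Lemma.** *Let $T_0\in\mathcal Z^{1,1}_+(B_3)$. There are a neighborhood $\mathcal W$ of $T_0$ and a continuous map $\mathcal W\to\mathcal P(B_1)$, $T\mapsto\psi_T$, such that $\psi_T$ differs from a potential of $T$ by a smooth function.*

*Proof.* Write $T=dd^c\varphi_T$ on $B_3$, with $\varphi_T$ psh. The positive measure $\sigma_T=\Delta\varphi_T$ is a constant multiple of the trace of $T$. It depends continuously on $T$, and it dominates the coefficients of $T$ up to a constant factor.

Fix $\theta\in C_c^\infty(B_3)$ with $0\le\theta\le1$ and $\theta=1$ on $B_2$. Choose $L>\int\theta\,d\sigma_{T_0}$, and let $N$ be the fundamental solution of $\Delta$. Put
$$\mathcal W=\Big\{T:\int\theta\,d\sigma_T<L\Big\},\qquad p_T=N*(\theta\sigma_T).$$

We first check that $T\mapsto p_T\in L^1(B_2)$ is continuous on $\mathcal W$. Choose $N_\varepsilon\in C_c^\infty(\mathbb C^n)$ with $\|N-N_\varepsilon\|_{L^1(B_5)}\le\varepsilon$. The functions $N_\varepsilon*(\theta\sigma_T)$, for $T\in\mathcal W$, are equicontinuous, and their value at each point is continuous in $T$. Hence they depend continuously on $T$ for the uniform norm on $\overline B_2$. They differ from $p_T$ by at most $L\varepsilon$ in $L^1(B_2)$, so $T\mapsto p_T$ is a uniform limit of continuous maps. We also have $\|p_T\|_{L^1(B_2)}\le L\|N\|_{L^1(B_5)}$.

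By the Riesz decomposition, $\varphi_T=p_T+h_T$ on $B_2$, with $h_T$ harmonic. Let $\rho\in C_c^\infty(B_1)$ be radial, with integral $1$. The mean value property gives, on $B_1$,
$$dd^ch_T=(dd^ch_T)*\rho=T*\rho-p_T*dd^c\rho .$$
The right hand side is bounded uniformly for $T\in\mathcal W$. So there is a constant $A$, independent of $T\in\mathcal W$, such that $A|z|^2-h_T$ is psh on $B_1$. The function
$$\psi_T=p_T+A|z|^2=\varphi_T+\big(A|z|^2-h_T\big)$$
has the required properties. ∎

**3.2.** *End of the proof of Theorem 0.2.* Write $K$ as a finite union of compact sets $K_j$, each contained in the ball $B_1$ of a chart that contains $B_3$. Then $c_K(T)=\min_jc_{K_j}(T)$. For $T$ near a given current $T_0$, Lemma 3.1 in the $j$-th chart gives $c_{K_j}(T)=c_{K_j}(\psi_T)$, which is lower semi-continuous in $T$ by 2.2. A finite minimum of lower semi-continuous functions is lower semi-continuous, and the theorem is proved. ∎
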